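\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\CO}{\mathscr{O}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\ee}{\mathsf{e}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

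\title[Automorphisms of factorial Fano threefolds]{Factorial terminal Fano threefolds\\[1ex] with infinite automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify Fano threefolds of Picard rank~1 with factorial terminal singularities and infinite automorphism group. This extends the theorem of Prokhorov and of Kuznetsov, Prokhorov, and Shramov from smooth threefolds to all Gorenstein threefolds that are Mori fiber spaces over a point. The singular ones form exactly 30 explicit families, and for all of them the connected automorphism group is the multiplicative group. In index~1 they occur in genus 2, 5, and 10, and in no other genus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setup and main results}

The ground field is $\CC$. By the Lefschetz principle the results hold over any algebraically closed field of characteristic~$0$.

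Let $X$ be a Fano threefold of Picard rank $1$ with factorial terminal singularities. Equivalently, $X$ is a Gorenstein threefold which is a Mori fiber space over a point, see~\cite[Lemma~5.1]{Ka}. Then $\Cl(X)=\ZZ\cdot H$ for an ample Cartier divisor $H$, and $-K_X\sim\iota H$, where $\iota$ is the \emph{index}. For $\iota=2$ the main invariant of $X$ is the \emph{degree} $\dd=H^3$, and for $\iota=1$ it is the \emph{genus} $\g=H^3/2+1$.

The smooth threefolds $X$ with infinite group $\Aut(X)$ are $\PP^3$, the quadric, the threefold with $\dd=5$, and the threefolds $X^{\mathrm{MU}}_{22}$, $X^{\mathrm a}_{22}$, $X^{\mathrm m}_{22}(u)$ of genus~$12$, see~\cite{Pr90} and~\cite[Theorem~1.1.2]{KPS}. In~\cite[\S1.2]{KPS} it is asked what happens for singular threefolds. We give a complete answer in the factorial terminal case.

\begin{theorem}\label{thm:main}
Let $X$ be a Fano threefold of Picard rank $1$ with factorial terminal singularities. The group $\Aut(X)$ is infinite if and only if
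\begin{itemize}
\item either $X$ is one of the smooth threefolds listed above,
\item or $X$ belongs to one of the $30$ families in Tables~\textup{\ref{tab:1}} and~\textup{\ref{tab:2}}.
\end{itemize}
Each of these families has members with isolated singularities. Every such member is a singular Fano threefold of Picard rank $1$ with factorial terminal singularities, and has $\Aut^0(X)\cong\Gm$.
\end{theorem}

In the tables $\alpha,\beta$ are constants and $f_k$ is a form of degree $k$. We list the weights with which $\Gm$ acts on the coordinates; the coordinates that are not listed have weight~$0$.

\begin{table}[ht]
\caption{Threefolds $w^2+u^3+\phi=0$ in $\PP(1,1,1,2,3)$, with $\iota=2$, $\dd=1$}\label{tab:1}
\small
\begin{tabular}{|r|c|l||r|c|l|}
\hline
No. & $x,y,z$ & $\phi$ & No. & $x,y,z$ & $\phi$\\
\hline\hline
1 & $-5,0,1$ & $\alpha uy^4+\beta y^6+xz^5$ & 9 & $-5,1,15$ & $xy^5+ux^3z$\\
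2 & $-4,0,1$ & $\alpha uy^4+\beta y^6+xyz^4$ & 10 & $-5,1,19$ & $xy^5+x^4yz$\\
3 & $-3,0,2$ & $\alpha uy^4+\beta y^6+x^2yz^3$ & 11 & $-5,1,25$ & $xy^5+x^5z$\\
4 & $-5,1,1$ & $xf_5(y,z)$ & 12 & $-10,2,5$ & $xy^5+x^2z^4$\\
5 & $-5,1,3$ & $xy^5+\alpha uxy^2z+x^2yz^3$ & 13 & $-15,3,5$ & $xy^5+uxz^3$\\
6 & $-5,1,5$ & $xy^5+\alpha ux^2z^2+\beta x^3z^3$ & 14 & $-8,1,4$ & $xy^4z+x^2z^4$\\
7 & $-5,1,7$ & $xy^5+\alpha x^2y^3z+x^3yz^2$ & 15 & $-11,1,7$ & $xy^4z+x^2yz^3$\\
8 & $-5,1,10$ & $xy^5+x^4z^2$ & & &\\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The other singular threefolds}\label{tab:2}
\small
\begin{tabular}{|r|l|c|l|}
\hline
No. & Type, ambient space & $x_0,x_1,y_1,y_0;\ z_i$ & Equations\\
\hline\hline
16 & $\dd=2$, $\PP(1^4,2)$ & $-3,0,0,1$ & $z^2+x_0y_0^3+f_4(x_1,y_1)$\\
17 & & $-9,-1,3,3$ & $z^2+x_1^3y_0+x_0f_3(y_0,y_1)$\\
18 & & $-13,-1,3,7$ & $z^2+x_1^3y_1+x_0y_0y_1^2+x_0x_1y_0^2$\\
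19 & & $-15,-3,5,9$ & $z^2+x_1^3y_0+x_0y_1^3+x_0x_1y_0^2$\\
20 & & $-19,-3,1,9$ & $z^2+x_1^3y_0+x_1y_1^3+x_0y_0^2y_1$\\
21 & & $-27,-3,1,9$ & $z^2+x_1^3y_0+x_1y_1^3+x_0y_0^3$\\
\hline
22 & $\dd=3$, $\PP^4$ & $-2,0,0,1$ & $x_0y_0^2+f_3(x_1,y_1,z)$\\
23 & & $-4,-1,2,2$ & $z^3+x_1^2(y_0+y_1)+x_0y_0y_1$\\
24 & & $-5,-2,1,4$ & $z^3+x_1^2y_0+x_1y_1^2+x_0y_0y_1$\\
25 & & $-8,-2,1,4$ & $z^3+x_1^2y_0+x_1y_1^2+x_0y_0^2$\\
\hline
26 & $\dd=4$, $\PP^5$ & $-4,-2,2,4;\ -1,0$ & $x_0y_1+x_1z_2+z_1^2$,\ \ $x_0y_0+x_1y_1+z_2^2$\\
27 & & $-5,-3,3,5;\ -1,1$ & $x_0y_1+x_1z_3+z_1^2$,\ \ $x_1y_0+y_1z_1+z_3^2$\\
\hline\hline
28 & $\g=2$, $\PP(1^4,3)$ & $-5,-1,1,5$ & $z^2+x_0y_1^5+x_1^5y_0+f_3(x_0y_0,x_1y_1)$\\
\hline
29 & $\g=5$, $\PP^6$ & $-5,-3,3,5;\ -1,0,1$ & the two quadrics of No.~27 and\\
 & & & $x_0y_0+\alpha x_1y_1+\beta z_1z_3+z_2^2$\\
\hline
30 & $\g=10$, $\mathrm G_2/P$ & principal $\Gm\subset\mathrm G_2$ & $E_1+E_2$,\ \ $F_1+\alpha F_2$\quad ($\alpha\ne0,-9$)\\
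\hline
\end{tabular}
\end{table}

In No.~30 the variety $\mathrm G_2/P\subset\PP(\mathfrak g_2)$ is the adjoint fivefold. The Chevalley generators $E_i,F_i\in\mathfrak g_2$, where $i=1$ corresponds to the short root, are viewed as linear equations via the Killing form.

\begin{corollary}\label{cor:finite}
Let $X$ be as in Theorem~\textup{\ref{thm:main}}. The group $\Aut(X)$ is finite if $\iota=1$ and $\g\in\{3,4,6,7,8,9\}$. It is also finite if at least one singular point of $X$ is an ordinary double point.
\end{corollary}

For smooth $X$ with infinite automorphism group one has $h^{1,2}(X)=0$, see~\cite[Corollary~1.1.3]{KPS}. This has the following singular counterpart.

\begin{corollary}\label{cor:b3}
Let $X$ be as in Theorem~\textup{\ref{thm:main}}, and let $\Aut(X)$ be infinite. Then $b_3(X)=0$, except for Nos.~$1$, $2$, $3$, $16$, and $22$, where $b_3(X)=2$.
\end{corollary}

\subsection{Earlier work and future directions}

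The smooth classification was extended to arbitrary Picard rank in~\cite{CPS}. The case of genus $12$ was studied further in~\cite{KP} and, in positive characteristic, in~\cite{IKTT}. Gorenstein log terminal Fano threefolds with an action of a two-dimensional torus are the subject of~\cite{BH}.

The closest results for singular threefolds concern hypersurfaces. Du Plessis and Wall~\cite{dPW} classified projective hypersurfaces with isolated singularities and a one-parameter symmetry group. The cubics and the branch surfaces in Nos.~16--25 and~28 belong to their class. Automorphisms of singular threefolds with $\dd=1$ were recently studied by Prokhorov~\cite[\S6]{Pr26}. We do not claim that the individual hypersurface equations are new, although we derive them from scratch. What is new, to the best of our knowledge, is the complete classification, in particular its part with $4\le\g\le10$, including Nos.~29 and~30. It depends on the Mukai models of singular threefolds established by Bayer, Kuznetsov, and Macr\`i~\cite{BKM}.

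Factoriality cannot be omitted in Corollary~\ref{cor:finite}. For instance, the quartic
\[
z^4+x_0y_1^3+x_1^3y_0+x_0^2y_0^2=0
\]
has a $\Gm$-action, and its only singularities are two terminal points of type $cE_6$. We do not treat non-factorial or non-Gorenstein threefolds.

\subsection{Outline of the paper}

The proof in~\cite{KPS} uses Hilbert schemes of lines and conics. Ours is based instead on a bound for the Milnor numbers of a factorial threefold, explained in~\S\ref{sec:prelim}. In~\S\ref{sec:dual} we relate threefolds of large genus to linear sections of dual varieties. In~\S\ref{sec:Ga} we exclude $\Ga$-actions, in most cases by showing that they violate this bound. In~\S\ref{sec:Gm} we describe the fixed loci of $\Gm$-actions and derive the tables. In~\S\ref{sec:existence} we check that all the listed threefolds have the required properties.

\medskip\noindent\textbf{Notation and conventions.}
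In \S\S\ref{sec:prelim}--\ref{sec:Gm} the letter $X$ denotes a \emph{singular} Fano threefold of Picard rank $1$ with factorial terminal singularities. We put $V=H^0(X,H)$ and $R=\bigoplus_mH^0(X,mH)$. A condition on $\dd$ includes the assumption $\iota=2$, and a condition on $\g$ includes $\iota=1$. Homology has rational coefficients, and $\chi$ is the topological Euler characteristic.

\section{Factorial Fano threefolds}\label{sec:prelim}

\subsection{Milnor numbers}

Terminal Gorenstein threefold singularities are exactly the isolated cDV points~\cite{Re}. In particular, they are hypersurface points of multiplicity $2$. We will use the standard criterion:
\begin{itemize}
\item[(T)] an isolated singularity $z^2+f=0$ is terminal if and only if $\operatorname{mult}f=2$, or $\operatorname{mult}f=3$ and the cubic term is not a cube, or $f$ is equivalent to $u^3+up(x,y)+q(x,y)$ with $\operatorname{mult}p\le3$ or $\operatorname{mult}q\le5$.
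\end{itemize}

A terminal Gorenstein Fano threefold $Y$ of Picard rank $1$ has a smoothing $Y_t$ with the same Picard rank, index, and degree~\cite{Na,JR}. Put $h=h^{1,2}(Y_t)$. Thus $h=21,10,5,2$ for $\dd=1,\dots,4$, and $h=52,30,20,14,10,7,5,3,2$ for $\g=2,\dots,10$; otherwise $h=0$. For $P\in\Sing Y$ let $B_P$ be the Milnor fiber. Let $\mu(P)=\dim H_3(B_P)$, and let $\sigma(P)$ be the dimension of the kernel of the intersection form on $H_3(B_P)$. The latter equals the second Betti number of the link. We write $\mu(Y)$ and $\sigma(Y)$ for the sums over all $P$. The next lemma is of a well-known kind, cf.~\cite[\S3]{AK}.

\begin{lemma}\label{lem:milnor}
One has $\chi(Y)=4-2h+\mu(Y)$. If $\sigma(Y)=0$, then $Y$ is factorial. If $Y$ is factorial, then
\begin{equation}\label{eq:bound}
\mu(Y)+\sigma(Y)\le 2h .
\end{equation}
In this case $\chi(Y)=4-b_3(Y)\le4$, and $\chi(Y)=4$ implies $\mu(Y)=2h$ and $\sigma(Y)=0$.
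\end{lemma}
\begin{proof}
We have $H_i(Y_t)\cong H_i(Y)$ for $i\neq3,4$, and an exact sequence
\[
0\to H_4(Y_t)\to H_4(Y)\to\bigoplus H_3(B_P)\xrightarrow{\ \gamma\ }H_3(Y_t)\to H_3(Y)\to0 .
\]
Since $b_4(Y)=\operatorname{rk}\Cl(Y)$ by~\cite[\S3]{NS}, the threefold $Y$ is factorial if and only if $\gamma$ is injective. The map $\gamma$ preserves the intersection forms, so it is injective if $\sigma(Y)=0$. Finally, if a symplectic form on a space of dimension $2h$ has a kernel of dimension $\sigma$ on a subspace of dimension $\mu$, then $\mu+\sigma\le2h$.
\end{proof}

Suppose that $\Gm$ acts on $X$ and $x\in V$ is an eigenvector. We say that the chart $\{x\ne0\}$ has \emph{type} $(w_1,\dots,w_4;\delta)$ if it is a hypersurface in $\mathbb A^4$ that is quasihomogeneous of degree $\delta$ for positive weights $w_i$.

\begin{lemma}\label{lem:types}
The vertex of such a chart has $\sigma=0$. Hence the following types do not occur:
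\begin{gather*}
(1,1,1,2;3),\quad(1,1,2,2;4),\quad(1,2,2,3;6),\quad(1,2,3,3;6),\quad(1,2,3,4;6),\\
(2,3,4,5;10),\quad(2,3,4,6;12),\quad(1,4,6,8;12),\quad(4,5,6,8;16),\quad(4,6,7,9;18).
\end{gather*}
\end{lemma}
\begin{proof}
Let $S$ be the quotient of the punctured chart by $\Gm$. It is a rationally connected projective surface with quotient singularities, so $H^1(S)=0$ and $H^2(S)=\Cl(S)\otimes\QQ$. The chart has trivial class group, so $b_2(S)=1$. By the Gysin sequence the link has $b_2=0$.

By~\cite{St} the number $\sigma$ is the dimension of the part of the Milnor algebra in degrees congruent to $-\sum w_i$ modulo $\delta$. So it is at least the coefficient of $t^{2\delta-\sum w_i}$ in $\prod(1-t^{\delta-w_i})/(1-t^{w_i})$. For the listed types this coefficient equals $2,3,4,2,1,2,2,1,1,1$.
\end{proof}

We call these ten types \emph{forbidden}.

\subsection{Projective models}\label{ss:models}

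Since $X$ is singular, \eqref{eq:bound} gives $h>0$. So $X$ is one of the following; see~\cite{Sh} for $\iota=2$, \cite[Theorem~6.5]{Mu02} and~\cite[\S4]{Pr19} for $\g\le5$, and~\cite[Theorem~1.1]{BKM} for $\g\ge6$.
\begin{itemize}
\item For $\dd=1$: a sextic $w^2+u^3+uf_4(x,y,z)+f_6(x,y,z)=0$ in $\PP(1,1,1,2,3)$.
\item For $\dd=2,3,4$: a quartic double solid, a cubic, an intersection of two quadrics.
\item For $\g=2$: a sextic double solid.
\item For $\g=3$: a quartic, or a double cover of a quadric branched in a quartic section.
\item For $\g=4,5$: a complete intersection of type $(2,3)$ or $(2,2,2)$.
\item For $\g=6$: a double cover of the smooth quintic del Pezzo threefold $M$ branched in a quadric section, or a quadric section of the smooth quintic del Pezzo fourfold~$M$.
\item For $\g=7,8,9,10$: a dimensionally transverse linear section of $M=\mathrm{OGr}_+(5,10)$, $\Gr(2,6)$, $\mathrm{LGr}(3,6)$, $\mathrm G_2/P$.
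\end{itemize}
For $\g\ge6$ this presentation is unique up to $\Aut(M)$ by~\cite{BKM}, so actions of $\Ga$ and $\Gm$ on $X$ lift to $M$ up to isogeny. For $\dd=1$ the coordinates $u$ and $w$ are unique up to scaling. For $\dd\ne1$ the system $|H|$ is base point free.

The quintic del Pezzo threefold lies in $\PP(\Sym^6\CC^2)$, and its automorphism group is $\mathrm{PGL}_2$. The fourfold is the closure in $\PP^7$ of the image of the space $\mathbb A^4$ of binary cubics under the map with coordinates
\begin{equation}\label{eq:fourfold}
o=1,\quad p_0,\dots,p_3,\quad q_0=p_0p_2-p_1^2,\quad q_1=p_0p_3-p_1p_2,\quad q_2=p_1p_3-p_2^2 .
\end{equation}
Its automorphism group is generated by $\mathrm{GL}_2$ and the translations of $\mathbb A^4$, cf.~\cite{PV}.

\begin{lemma}\label{lem:ufd}
The ring $R$ is a Cohen--Macaulay unique factorization domain. Every member of $|H|$ is reduced and irreducible. Every nonzero quadratic relation between elements of $V$ has rank at least $5$.
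\end{lemma}
\begin{proof}
The first two assertions follow from $\Cl(X)=\ZZ\cdot H$ and the Kawamata--Viehweg vanishing. A relation of rank at most $4$ reads $\ell_1\ell_2=\ell_3\ell_4$ and contradicts unique factorization.
\end{proof}

This already settles one case.

\begin{proposition}\label{prop:d4}
If $\dd=4$ and $\Aut(X)$ is infinite, then $X$ is No.~$26$ or~$27$, and $\Aut^0(X)\cong\Gm$.
\end{proposition}
\begin{proof}
At each singular point of $X$ exactly one quadric of the pencil is singular. So a general member $Q_1$ is smooth by Bertini's theorem. Let $Q_2$ be another member. By Lemma~\ref{lem:ufd} the self-adjoint operator $A=Q_1^{-1}Q_2$ has one Jordan block for each eigenvalue. An operator commuting with $A$ is thus a polynomial in $A$, and is skew-adjoint only if it is zero. Hence $\Aut(X)$ acts on the pencil with finite kernel, and $A$ has at most two eigenvalues.

If the blocks have sizes $(6)$ or $(4,2)$, their lower halves span a plane contained in $X$. This is impossible as $\Cl(X)=\ZZ\cdot H$. The pair $(Q_1,Q_2)$ is determined by the Jordan form, and the sizes $(5,1)$ and $(3,3)$ give Nos.~26 and~27.
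\end{proof}

Until~\S\ref{sec:existence} we assume that $\dd\ne4$.

\subsection{General orbits}

Let $G=\Ga$ or $\Gm$ act faithfully on a normal Gorenstein projective variety $M$, and let $C$ be the closure of a general orbit. By Rosenlicht's theorem there is a smooth variety $S$ and a birational morphism $\PP^1\times S\to M$ which is an equivariant open embedding on $G\times S$. We call the components $E$ of $(\PP^1\setminus G)\times S$ the \emph{ends}. Comparing the canonical classes, we get
\begin{equation}\label{eq:orbit}
-K_M\cdot C=2+\sum_E a(E),
\end{equation}
where $a(E)$ is the discrepancy.

An action of $\Ga$ on $X$ gives a locally nilpotent derivation $D$ of $R$. We denote by $N+1$ the size of the largest Jordan block of $D$ on $V$.

\begin{lemma}\label{lem:N}
If $\dd\neq1$, then $\iota N\ge3$.
\end{lemma}
\begin{proof}
We have $N=H\cdot C\ge1$. All sections in $\ker D^N\subset V$ vanish on the center of the end $E$, and $\dim\ker D^N\ge\frac12\dim V\ge2$. By Lemma~\ref{lem:ufd} this center is not a divisor. So $a(E)\ge1$, and we apply~\eqref{eq:orbit}.
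\end{proof}

\section{Dual varieties}\label{sec:dual}

In this section $7\le\g\le10$. Let $W=H^0(M,\CO(1))$, and let $K\subset W$ be the space of equations of $X$; it has dimension $7,5,3,2$, respectively. Let $M^\vee\subset\PP(W)$ be the projectively dual variety, and put
\[
Y=M^\vee\cap\PP(K).
\]
For smooth threefolds this construction is classical, see~\cite{Mu95,IR,Ku}. A point $x\in X$ is singular if and only if some $\eta\in\PP(K)$ is tangent to $M$ at $x$. Such an $\eta$ is unique, because $x$ is a hypersurface singularity.

\subsection{Genus 7}

Here $M^\vee$ is again a spinor tenfold. It is arithmetically Gorenstein, and its minimal resolution has the terms
\begin{equation}\label{eq:betti}
\CO,\quad\CO(-2)^{10},\quad\CO(-3)^{16},\quad\CO(-5)^{16},\quad\CO(-6)^{10},\quad\CO(-8).
\end{equation}
The ten quadrics form the standard representation of $\mathrm{SO}_{10}$, and $\PP(W)\setminus M^\vee$ is a single orbit, see~\cite{Mu95,RS}.

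\begin{lemma}\label{lem:g7}
If $\g=7$, then $Y$ is an integral canonical curve of arithmetic genus $7$ with planar singularities.
\end{lemma}
\begin{proof}
Let $\eta\in Y$. By biduality, the hyperplanes that contain $\PP(K)$ and are tangent to $M^\vee$ at $\eta$ are the points of $X$ at which $\eta$ is tangent to $M$. They form a linear space inside the finite set $\Sing X$. So $\dim T_\eta Y\le2$, and $\dim T_\eta Y=1$ for all but finitely many $\eta$. Thus $Y$ is a dimensionally transverse section, and is a reduced canonical curve with planar singularities.

To count its components we compute in two ways, as in~\cite{Bo}, the Hodge--Deligne polynomial $\ee$ of $\{(x,\eta)\in M\times\PP(K)\mid\eta(x)\ne0\}$. Put $\LL=\ee(\mathbb A^1)$. The fiber over $\eta\in Y$ is the open Schubert cell $\mathbb A^{10}$. Over $\PP(K)\setminus Y$ we get the restriction of a homogeneous fibration over the simply connected variety $\PP(W)\setminus M^\vee$, so $\ee$ is multiplicative. If $\Phi$ is the polynomial of its fiber, then
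\[
\LL^6\big(\ee(M)-\ee(X)\big)=\LL^{10}\ee(Y)+\Phi\cdot\big(\ee(\PP^6)-\ee(Y)\big).
\]
Here $\ee(M)=1+\LL^3+(\LL+\LL^4)\ee(\PP^6)$. Applying the formula to a smooth threefold, for which $Y$ is a smooth curve of genus $7=h$, we find $\Phi=\LL^{10}+\LL^7$. Therefore
\[
\ee(X)=1+\LL^3+\LL\,\ee(Y)
\]
in general. The coefficient of $\LL^2$ is $b_4(X)=1$ on the left, and the number of components of $Y$ on the right.
\end{proof}

\begin{proposition}\label{prop:g7}
If $\g=7$, then $\Aut(X)$ is finite.
\end{proposition}
\begin{proof}
Suppose that $G=\Ga$ or $\Gm$ acts nontrivially. The curve $Y$ also has the resolution~\eqref{eq:betti}, so the ten quadrics restrict injectively to $\PP(K)$. Hence $G$ acts nontrivially on $\PP(K)$, and $Y$ is the closure of an orbit. As $\deg Y=12$ and $\Ga$-orbits in $\PP^6$ have degree at most $6$, we have $G=\Gm$.

Let $t$ be a coordinate on the orbit. The local rings at its two limit points are given by numerical semigroups with at most two generators and with $7$ gaps in total. Each of them is $\langle2,2k+1\rangle$ with $k\ge0$ gaps, or one of $\langle3,4\rangle$, $\langle3,5\rangle$, $\langle3,7\rangle$, $\langle4,5\rangle$, $\langle3,8\rangle$ with $3,4,6,6,7$ gaps. So either they have a common element $n\in\{2,3,4\}$, or they are $\langle3,5\rangle$ and $\langle2,7\rangle$.

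We claim that for some $n>0$ there are four independent sections $\omega_i$ of $\omega_Y$ such that the $t^n\omega_i$ are also sections. In the first case $t^n$ is a morphism $Y\to\PP^1$ of degree $n\le4$, and this follows from the Riemann--Roch theorem. In the second case the sections are $t^k\,dt/t$ with $k=-7,-4,-2,-1,1,3,5$, and we take $n=2$ and $k=-4,-1,1,3$.

Thus $Y$ lies on the scroll defined by the minors of a $1$-generic $2\times4$ matrix. The Eagon--Northcott complex of the scroll has $\CO(-4)^3$ in homological degree $3$, and it injects into the linear strand of the resolution of $Y$. This contradicts~\eqref{eq:betti}.
\end{proof}

\subsection{Genus 8, 9, and 10}

Now $M^\vee$ is a hypersurface $\Delta=0$, where $\Delta$ is an invariant of degree $3$, $4$, or $6$. We have $M\subset\Gr(r,U)$ with $(r,\dim U)=(2,6)$, $(3,6)$, or $(2,7)$, and $W$ is a quotient of $\Lambda^rU^\vee$. A \emph{Schubert element} of $W$ is the image of a nonzero decomposable form.

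It is shown in~\cite{BKM} that a very general hyperplane section of $X$ is not contained in a Schubert divisor of $\Gr(r,U)$. Therefore \emph{$K$ contains no Schubert elements}. In particular, Schubert elements are nonzero, and they form the image of a finite morphism $\Gr(r,U^\vee)\to\PP(W)$.

\begin{lemma}\label{lem:schubert}
If $\g=8$ or $9$, then $\PP(K)$ does not meet $\Sing M^\vee$. If $\g=10$, then every nonzero nilpotent element of $K\subset\mathfrak g_2$ is regular, and is a smooth point of $M^\vee$.
\end{lemma}
\begin{proof}
For $\g=8$ the singular locus of the Pfaffian cubic consists of the decomposable forms. For $\g=9$ the singular locus is the only orbit closure of dimension $9$, see~\cite{IR}, so it is the image of $\Gr(3,6)$.

For $\g=10$ consider the grading defined by a subregular nilpotent element. Its Levi subgroup is $\mathrm{GL}_2$, and in degree $2$ the map $\Lambda^2U^\vee\to\mathfrak g_2$ is the multiplication $\CC^2\otimes\Sym^2\CC^2\to\Sym^3\CC^2$. Every binary cubic is a product, so the subregular orbit and its closure consist of Schubert elements. At a regular element the differentials of the basic invariants are independent~\cite{Ko}, hence $d\Delta\ne0$.
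\end{proof}

If $\eta$ is a smooth point of $M^\vee$, then the corresponding hyperplane section of $M$ has a single singular point $x(\eta)=[d\Delta(\eta)]$, and this point is nondegenerate, see~\cite[Ch.~1]{GKZ}. The next lemma holds for any subspace $K\subset W$.

\begin{lemma}\label{lem:stable}
Let $\eta\in Y$ be a smooth point of $M^\vee$. Then $x(\eta)\in X$ if and only if $\Delta|_{\PP(K)}$ is singular at $\eta$. Suppose that this holds, and that no other point of $\PP(K)$ is tangent to $M$ at $x(\eta)$. Then $(X,x(\eta))$ and $(Y,\eta)$ are stably equivalent hypersurface germs.
\end{lemma}
\begin{proof}
The first claim is clear. Extend $\eta$ to a basis $\eta,\eta_1,\eta_2,\dots$ of $K$, and consider the function $\eta(x)+\sum t_i\eta_i(x)$ near $(x(\eta),0)$. By the Morse lemma with parameters $t_i$, it is stably equivalent to a local equation of $Y$. On the other hand, the $\eta_i$ are part of a coordinate system on $M$. After a shift of the $t_i$ the function becomes $\eta|_{\{\eta_1=\eta_2=\dots=0\}}+\sum t_i\eta_i$.
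\end{proof}

\begin{corollary}\label{cor:dual}
If $\g=8$, then $Y$ is a cubic threefold with the same singularities as $X$. If $\g=9$, then $Y$ is a reduced plane quartic with total Milnor number $\mu(X)$, and it is irreducible if $\sigma(X)=0$.
\end{corollary}
\begin{proof}
Apply Lemmas~\ref{lem:schubert} and~\ref{lem:stable}. For the last claim, note that the singularity $xy+f(z,w)=0$ has $\sigma=k-1$, where $k$ is the number of branches of $f$.
\end{proof}

\begin{lemma}\label{lem:AP}
Let $\g=9$, and let $\Gm\subset\mathrm{Sp}_6$ act on $U$ with weights $\pm m_1,\pm m_2,\pm m_3$. Suppose that an eigenvector $\eta\in W$ of weight $\lambda$ is a smooth point of $M^\vee$. Then after a change of signs and order the $m_i$ form an arithmetic progression with middle term $\lambda$.
\end{lemma}
\begin{proof}
Let $m_1\le m_2\le m_3$ be the weights on the invariant Lagrangian subspace $x(\eta)$. Since $d\Delta(\eta)$ has weight $3\lambda$, their sum is $3\lambda$. The Hessian of $\eta$ at $x(\eta)$ is nondegenerate, so the set of weights $m_i+m_j$ of the cotangent space is symmetric about some number. Comparing the two lowest and the two highest weights gives $m_2-m_1=m_3-m_2$.
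\end{proof}

\begin{lemma}\label{lem:nontrivial}
If $\g=8$ or $9$, a nontrivial action of $\Ga$ or $\Gm$ on $X$ is nontrivial on $\PP(K)$.
\end{lemma}
\begin{proof}
Let $v\in\mathfrak{sl}(U)$ generate the action, and suppose that $v$ is scalar on $K$. Since $\Delta|_K\ne0$, we have $vK=0$.

Let $\g=8$. The kernels of the forms $\eta\in Y$ make up a bundle of rank $2$ on $Y$. Its dual is the cokernel of $U\otimes\CO(-1)\to U^\vee\otimes\CO$ on $\PP(K)$, and has $U^\vee$ as its space of sections. So the kernels span $U$. The operator $v$ acts on this bundle with constant characteristic polynomial, hence satisfies a quadratic equation. If $v^2=0$, then $N\le2$, contrary to Lemma~\ref{lem:N}. If $v$ is semisimple, it has two three-dimensional eigenspaces, both isotropic for $K$. Then $X$ contains a plane, which is absurd.

Let $\g=9$. If $v$ is semisimple, then by Lemma~\ref{lem:AP} its eigenvalues are $m,m,0,0,-m,-m$. If $v$ is nilpotent, it lies in the stabilizer $\mathfrak{sl}_3$ of a vector with $\Delta\neq0$. So its Jordan type is $(3,3)$ or $(2,2,1,1)$, and the latter gives $N\le2$. Thus we may assume that $U=\CC^3\otimes\CC^2$ and $v\in\mathfrak{so}_3$. As an $\mathfrak{so}_3$-module, $W$ is a sum of four trivial modules and two irreducible ones of dimension $5$. So $\PP(\ker v)\cong\PP^5$ for every nonzero $v\in\mathfrak{so}_3$.

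For semisimple $v$ write $U=A\oplus A^\vee\oplus B$, where $vB=0$. Then $\ker v=(\operatorname{End}(A)/\CC)\otimes B$. Every $2\times2$ matrix has rank at most $1$ modulo scalars, so the Segre threefold in $\PP(\ker v)$ consists of Schubert elements. By specialization, $\PP(\ker v)$ contains a threefold of Schubert elements for nilpotent $v$ as well. It meets the plane $\PP(K)$, which is a contradiction.
\end{proof}

\section{Actions of the additive group}\label{sec:Ga}

In this section we show that $\Ga$ cannot act nontrivially on $X$.

\subsection{The singularity at the limit point}\label{ss:limit}

Let $M\subset\PP(V^\vee)$ be a linearly nondegenerate normal Gorenstein variety with $\omega_M\cong\CO(-j)$, invariant under a nilpotent operator $D$ on $V$. Assume that $D$ has only one Jordan block of the maximal size $N+1$. Fix a Jordan basis, and let $y$ generate this block. The limit of a general orbit is the point $P\in M$ where all basis vectors except $y$ vanish. Define the \emph{orders} of these vectors by
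\[
\operatorname{ord}(Dy)=1,\qquad\operatorname{ord}(D^ky)=2k\ \ (k\ge2),\qquad\operatorname{ord}(D^ky')=N-N'+2k\ \ (k\ge0),
\]
where $y'$ generates another block, of size $N'+1$. The following estimate is modeled on the computations of Milnor numbers for hypersurfaces in~\cite{dPW}.

\begin{lemma}\label{lem:order}
Suppose that $M$ is smooth at $P$ with local coordinates $\xi_i/y$, where $\xi_i$ are basis vectors of orders $w_i$, and that $\sum w_i=jN-1$. Then there are local coordinates of weights $w_i$ in which, for every nonzero invariant $F\in H^0(M,\CO(k))$, the function $F/y^k$ has weighted order $kN$. If $kN>\max w_i$, its Milnor number at $P$ is at least
\[
\prod\left(\frac{kN}{w_i}-1\right).
\]
\end{lemma}
\begin{proof}
Let $\nu$ be the valuation given by the end. If $s\in H^0(M,\CO(m))$ and $l$ is maximal with $D^ls\ne0$, then $\nu(s/y^m)=mN-l$. In particular $\nu(F/y^k)=kN$, and $\nu(\tau)=1$ for $\tau=Dy/y$.

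Include $D$ in an $\mathfrak{sl}_2$-triple compatible with the basis, with lowering operator $D'$. Then $D'y=0$ and $D'\tau=N$. For $\xi_i\ne Dy$ put
\[
u_i=\sum_{l\ge0}\frac{(-\tau/N)^l}{l!}\,D'^{\,l}(\xi_i/y).
\]
This function is killed by $D'$, has $\mathfrak{sl}_2$-weight $w_i$, and equals $\xi_i/y$ modulo $\mathfrak m_P^2$. For large $m$ the polynomial $y^mu_i$ is a lowest weight vector of weight $w_i-mN$. So it is killed by $D^{mN-w_i+1}$, and $\nu(u_i)\ge w_i$. For $\xi_i=Dy$ put $u_i=\tau$.

The log discrepancy of $\nu$ is at least $\sum\nu(u_i)$, with equality only if $\nu$ is monomial in the $u_i$. By~\eqref{eq:orbit} it equals $jN-1=\sum w_i$. Hence $\nu$ is monomial with weights $w_i$, which proves the first claim. The partial derivatives of $F/y^k$ then have weighted orders at least $kN-w_i$. The second claim follows from the local B\'ezout inequality after the substitution $u_i=t_i^{w_i}$.
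\end{proof}

If $M$ is smooth at $P$ and invariant under the whole triple, the assumption on $\sum w_i$ is automatic. Indeed, the $\mathfrak{sl}_2$-weights of the coordinates add up to $jN$, and they agree with the orders except that $\tau$ has weight $2$.

We apply the lemma when $X$ is the divisor $F=0$ in $M$, or the double cover of $M$ branched in this divisor. The results are in Table~\ref{tab:Ga}. In its first row we apply the lemma to $f_4$ and $f_6$, give $u$ the weight $4$, and estimate the Milnor number of $u^3+uf_4+f_6$. The last two rows will be justified in the proof of Proposition~\ref{prop:Ga}.

\begin{table}[ht]
\caption{Milnor numbers at the limit point}\label{tab:Ga}
\small
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$X$ & $M$ & Jordan type & $w_i$ & $kN$ & $\mu\ge$ & $2h$\\
\hline\hline
$\dd=1$ & $\PP^2$ & $3$ & $1,4;\ 4$ & 12 & 44 & 42\\
\hline
$\dd=2$ & $\PP^3$ & $4$ & $1,4,6$ & 12 & 22 & 20\\
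 & & $3,1$ & $1,4,2$ & 8 & 21 &\\
\hline
$\dd=3$ & $\PP^4$ & $5$ & $1,4,6,8$ & 12 & 11 & 10\\
 & & $4,1$ & $1,4,6,3$ & 9 & 10 &\\
 & & $3,2$ & $1,4,1,3$ & 6 & $25/2$ &\\
 & & $3,1,1$ & $1,4,2,2$ & 6 & 10 &\\
\hline
$\g=2$ & $\PP^3$ & $4$ & $1,4,6$ & 18 & 119 & 104\\
\hline
$\g=3$ & $\PP^4$ & $5$ & $1,4,6,8$ & 16 & 75 & 60\\
 & $\PP^4$ & $4,1$ & $1,4,6,3$ & 12 & 66 &\\
 & quadric threefold & $5$ & $1,4,6$ & 16 & 75 &\\
\hline
$\g=4$ & quadric fourfold & $5,1$ & $1,4,6,4$ & 12 & 44 & 40\\
\hline
$\g=6$ & quintic threefold & $7$ & $1,4,6$ & 12 & 22 & 20\\
 & quintic fourfold & $4,3,1$ & $1,1,3,3$ & 6 & 25 &\\
 & quintic fourfold & $7,1$ & $1,4,6,6$ & 12 & 22 &\\
\hline
\end{tabular}
\end{table}

For cubics we need a statement in which factoriality is not assumed.

\begin{lemma}\label{lem:cubicGa}
A terminal cubic threefold $Y$ with $\mu(Y)+\sigma(Y)\le10$ has no nontrivial $\Ga$-action.
\end{lemma}
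\begin{proof}
We use the classical generators of the rings of invariants. For Jordan type $(2,1,1,1)$ an invariant cubic is a cone. For type $(2,2,1)$ or $(3,1,1)$ it has the form $q\ell+f_3$, where $q$ is the invariant quadric, and $\ell$, $f_3$ are forms in the three invariant variables. For type $(2,2,1)$ the quadric $q$ lies in the ideal of these variables, so $Y$ is singular along a line.

For all other types Table~\ref{tab:Ga} gives $\mu(Y)\ge10$. So $\sigma(Y)=0$, the cubic is factorial, and the type is $(3,1,1)$ or $(4,1)$. In the first case the hyperplane section $\ell=0$ is given by a binary cubic. In the second case the same holds for the section $D^3y=0$: modulo $D^3y$, the invariants of degree at most $3$ are polynomials in $D^2y$ and $y'$. This contradicts Lemma~\ref{lem:ufd}.
\end{proof}

\subsection{Absence of additive actions}

\begin{proposition}\label{prop:Ga}
The group $\Aut(X)$ does not contain $\Ga$.
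\end{proposition}
\begin{proof}
Suppose that it does. By Lemma~\ref{lem:cubicGa} and Proposition~\ref{prop:g7} we have $\dd\ne3$ and $\g\ne7$.

\emph{The cases $\dd\le2$ and $\g\le3$.}
If $\dd=1$ and the Jordan type is $(2,1)$, then $f_4$ and $f_6$ are forms in two variables, contrary to~(T). All other types allowed by Lemma~\ref{lem:N} are in Table~\ref{tab:Ga}, and they contradict~\eqref{eq:bound}. For the double quadric we use that the quadric is smooth, and that in an orthogonal Lie algebra the blocks of even size come in pairs.

\emph{The case $\g=4$.}
Let $Q$ be the quadric containing $X$. If $Q$ is smooth, the type is $(5,1)$, which is excluded by Table~\ref{tab:Ga}. Otherwise $Q$ is a nondegenerate form in the variables from an invariant hyperplane $V'\subset V$. Let $t$ be a complementary variable. If $Dt\in DV'$, we may assume that $Dt=0$, and the same row of the table applies.

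If not, then $N\ge3$ implies that $V'$ has type $(3,1,1)$ or $(5)$, and that $t$ generates the only largest block. So the vertex of $Q$ lies on $X$. It is a hypersurface singularity, so the cubic equation is $t^2\ell+tF_2+F_3$ with $\ell\ne0$. Its invariance means that
\[
D\ell=0,\qquad 2\ell\,Dt+DF_2\equiv0,\qquad F_2\,Dt+DF_3\equiv0\pmod Q .
\]
Below $Dv_i=v_{i-1}$ and $Dv_0=Du_i=0$.

For type $(3,1,1)$ we may take $Q=2v_0v_2-v_1^2+u_1u_2$ and $Dt\in v_2+\langle u_1,u_2\rangle$. Consider the equality $2\ell\,Dt+DF_2=cQ$. The coefficients of $u_iv_2$ show that $\ell$ is a multiple of $v_0$, and then the coefficient of $u_1u_2$ shows that $c=0$. This is impossible, since $v_0v_2$ and $v_1^2$ have equal coefficients in $DF_2$.

For type $(5)$ we may take $Q=2v_0v_4-2v_1v_3+v_2^2$, $Dt=v_4$, and $\ell=v_0$. Grade the monomials by the sum of the indices. The second congruence shows that the part of $F_2$ of degree $5$ is $\frac25(v_2v_3-3v_1v_4)$. By the third one, $v_2v_3v_4-3v_1v_4^2$ is a linear combination of $D(v_2v_4^2)=v_1v_4^2+2v_2v_3v_4$ and $D(v_3^2v_4)=2v_2v_3v_4+v_3^3$. This is false.

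\emph{The case $\g=5$.}
By Bertini's theorem a general pencil in the net of quadrics has a smooth base locus; at the points of $\Sing X$ we use that only one quadric is singular there. So the discriminant $\Gamma\subset\PP^2$ is a reduced septic. The set $\Gamma_2$ of quadrics of rank $5$ lies in $\Sing\Gamma$.

The cokernel of the symmetric map $V^\vee\otimes\CO(-1)\to V\otimes\CO$ is a torsion free sheaf on $\Gamma$ with space of sections $V$. So the vertices of the quadrics of rank $6$ span $\PP^6$. If the action on the net were trivial, these vertices would be fixed, and $D=0$. Hence the action on $\PP^2$ is nontrivial. Then $\Gamma$ is a union of $r\ge1$ lines and conics that pass through one point and are disjoint elsewhere, and $\chi(\Gamma\setminus\Gamma_2)\ge r$.

Quadrics of rank $7,6,5$ in $\PP^6$ have $\chi=6,7,6$. The two projections of the universal quadric give $14+\chi(X)=18+\chi(\Gamma\setminus\Gamma_2)$. So $\chi(X)>4$, contrary to Lemma~\ref{lem:milnor}.

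\emph{The case $\g=6$.}
Double covers are excluded by Table~\ref{tab:Ga}. Let $M$ be the fourfold~\eqref{eq:fourfold}. Translations have $N\le2$. So up to conjugation $Dp_i=ip_{i-1}$ for $i>0$ and $Dp_0=\varepsilon o$, where $\varepsilon\in\{0,1\}$.

If $\varepsilon=0$, the blocks are generated by $y=p_3$, $q_2$, and $o$. The local coordinates at $P$ are $p_2,q_2,q_1,o$, of orders $1,1,3,3$. If $\varepsilon=1$, then $y=q_2$ generates a block of size $7$, with
\[
Dy=q_1,\qquad D^2y=p_3+2q_0,\qquad D^3y=5p_2,
\]
and $y'=p_3-3q_0$ is invariant. The equations of $M$ eliminate $p_1,p_0,o$ near $P$. So $Dy,D^2y,D^3y,y'$ give local coordinates, and their orders add up to $17=3\cdot6-1$. In both cases Table~\ref{tab:Ga} contradicts~\eqref{eq:bound}.

\emph{The cases $\g=8,9$.}
By Lemma~\ref{lem:nontrivial} the action on $\PP(K)$ is nontrivial. For $\g=8$ this contradicts Corollary~\ref{cor:dual} and Lemma~\ref{lem:cubicGa}. A reduced $\Ga$-invariant plane quartic consists of four concurrent lines, or of two conics with a single common point. So for $\g=9$ we get $\mu(X)\in\{9,7\}$, while $2h=6$.

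\emph{The case $\g=10$.}
Let $v\in\mathfrak g_2$ generate the action. If $[v,K]\ne0$, then the only fixed point of the line $\PP(K)$ is nilpotent, as it is the limit of an orbit. The invariant sextic $\Delta|_K$ vanishes there to order at least $6$. By Lemmas~\ref{lem:schubert} and~\ref{lem:stable} we get $\mu(X)\ge5>2h$.

So $K$ lies in the centralizer of $v$. The reductive quotient of this centralizer is $\mathfrak{sl}_2$ or $0$, so $K$ contains a nilpotent element $\eta\ne0$. It is regular by Lemma~\ref{lem:schubert}, and its centralizer is spanned by $\eta$ and a highest root vector $\theta$. If $v$ is a multiple of $\theta$, then $N\le2$. Otherwise $v$ is regular and $K=\langle\eta,\theta\rangle$, contrary to Lemma~\ref{lem:schubert}.
\end{proof}

\section{Actions of the multiplicative group}\label{sec:Gm}

In this section $T=\Gm$ acts faithfully on $X$. We prove that $X$, together with this action, appears in Table~\ref{tab:1} or~\ref{tab:2}. We choose the generators and relations of $R$ to be eigenvectors. We may reverse the action, rescale the weights, and add to them a multiple of the degree.

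The \emph{line $(x,y)$} is the locus where all coordinates other than $x$ and $y$ vanish. Since $\Sing X$ is finite, the equation of a hypersurface $X$ must contain a monomial of degree at most $1$ in these other coordinates. We say that the line \emph{requires} such a monomial.

\subsection{Degree 1}

Let $\dd=1$. Normalize the weights so that $u$ and $w$ have weight $0$. By~(T) each of $x,y,z$ occurs in the equation. So we may assume that their weights are $-a$, $c$, $e$, where $a,e>0$ and $0\le c\le e$.

If $c=0$, we may assume that $a\ge e$ are coprime integers. The equation depends on $x$ and $z$ through $x^ez^a$, so $a+e\le6$. For $e=1$ and $a\le3$ the chart $z\ne0$ has the forbidden type $(1,a+1,2,3;6)$. The remaining pairs $(5,1)$, $(4,1)$, $(3,2)$ give Nos.~1--3.

Otherwise let $c=1$. The line $(y,z)$ requires $xy^iz^j$ with $i+j=5$. For $e=1$ this gives No.~4. Let $e>1$. Then either $xy^5$ occurs and $a=5$, or $a\ge4+e$. In the latter case the line $(x,y)$ requires $xy^4z$, so $a=4+e$. The line $(x,z)$ requires one of $x^kz^{6-k}$, $x^kyz^{5-k}$, $ux^kz^{4-k}$. For $a=5$ these three options give
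\[
e\in\{\tfrac52,5,10,25\},\qquad e\in\{3,7,19\},\qquad e\in\{\tfrac53,5,15\}.
\]
For $a=4+e$ they give $e=4$, $e=7$, and $e=2$. In the very last case the chart $z\neq0$ has the forbidden type $(1,4,6,8;12)$. In the other cases we list all monomials of weight $0$ and rescale the coordinates, and obtain Nos.~5--15.

\subsection{Fixed points}

From now on $\dd\ne1$. Let $\lambda_0\le\dots\le\lambda_n$ be the weights on $V$, where $n\ge3$. The proof of the next result is in the spirit of Bia{\l}ynicki-Birula~\cite{BB}; compare~\cite{To} for the smooth symplectic case.

\begin{proposition}\label{prop:structure}
Either $\lambda_1=\lambda_{n-1}$, or the following holds. Let $x_0,x_1,y_1,y_0\in V$ be the basis vectors of weights $\lambda_0,\lambda_1,\lambda_{n-1},\lambda_n$. Then every other minimal generator of $R$, of degree $m$, has weight strictly between $m\lambda_1$ and $m\lambda_{n-1}$. The lines $L_-=(x_0,x_1)$ and $L_+=(y_0,y_1)$ lie on $X$ and contain all fixed points. In particular, $x_0,x_1,y_1,y_0$ have no common zeros on $X$, and $\chi(X)=4$.
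\end{proposition}
\begin{proof}
Let $s_0,\dots,s_n$ be an eigenbasis of $V$. The $s_i$ that do not vanish at a given fixed point have the same weight, which we call its \emph{level}. The orbit of a point $p$ has limits $p_-$ and $p_+$, whose levels are the least and the greatest weights of the $s_i$ with $s_i(p)\ne0$.

\emph{Step 1. The level $\lambda$ of a fixed point satisfies $\lambda\le\lambda_1$ or $\lambda\ge\lambda_{n-1}$.}
Embed the germ of $X$ equivariantly into its tangent space. Let $A_+$ and $A_-$ be the subspaces where the coordinates of negative, respectively positive, weight vanish. The sections of weight less than $\lambda$ vanish on $X\cap A_+$, and those of weight greater than $\lambda$ vanish on $X\cap A_-$. We claim that
\[
\dim(X\cap A_+)+\dim(X\cap A_-)\ge3 .
\]
This is clear at a smooth point. At a singular point $\dim A_++\dim A_-=4+\dim(A_+\cap A_-)$. The local equation is an eigenfunction, so it vanishes on $A_+$ or on $A_-$ if $A_+\cap A_-=0$. This proves the claim. Hence one of the two sets has dimension at least $2$, and by Lemma~\ref{lem:ufd} at most one $s_i$ vanishes on it.

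\emph{Step 2. If $\lambda_1=\lambda_2$, then $\lambda_1=\lambda_{n-1}$.}
The invariant function $s_2/s_1$ is nonconstant on the integral surface $Z=\{s_0=0\}$. So the points $p_-$ for general $p\in Z$ sweep out a fixed set $C\subset Z$ of level $\lambda_1$ and of positive dimension. Take a general point of $C$; it is smooth on $X$. If $\lambda_0<\lambda_1$, then $A_+\subset Z$ and $A_+\cap A_-\ne0$, so $\dim A_-\ge2$. If $\lambda_0=\lambda_1$, then the fixed locus of level $\lambda_0$ is irreducible, being the image of an open subset of $X$ under $p\mapsto p_-$. It contains $C$ and does not lie in $Z$, so again $\dim A_-\ge2$. Hence at most one weight exceeds $\lambda_1$.

\emph{Step 3.}
Assume that $\lambda_1<\lambda_{n-1}$. By Step~2 and symmetry, $\lambda_1<\lambda_2$ and $\lambda_{n-2}<\lambda_{n-1}$. The map given by $|H|$ is finite, so $p_-$ is the same point for all general $p\in Z$. If $s\in R$ has degree $m$ and weight at most $m\lambda_1$, it follows that $s/x_1^m$ is constant on $Z$. Thus $s\in\CC x_1^m+x_0R$. Together with the symmetric statement, this proves the claim about generators.

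The set $\{y_0=y_1=0\}$ has dimension at least $1$. For a point $p$ of this set, the level of $p_+$ is at most $\lambda_1$ by Step~1. So all generators except $x_0,x_1$ vanish at $p$, and the set is $L_-$. The same argument applies to $L_+$. By Step~1 all fixed points lie on these two disjoint lines, and $\chi(X)=\chi(X^T)=4$.
\end{proof}

\begin{proposition}\label{prop:curve}
If $\lambda_1=\lambda_{n-1}$, then $X$ is No.~$16$ or~$22$.
\end{proposition}
\begin{proof}
Let the basis vectors $x,y$ have weights $-a,e$ with $a\ge e\ge0$, and let the others have weight $0$. If $e=0$, the divisor $x=0$ is fixed pointwise. Then all generators other than $x$ have weight $0$, a general orbit has degree $1$, and one of its ends is centered at a point. By~\eqref{eq:orbit} we get $\iota\ge3$, which is not the case.

So $e>0$, and the curve $x=y=0$ is fixed pointwise. Near a general point of any of its components $X$ is smooth, and the reduced divisors $x=0$ and $y=0$ coincide with $A_+$ and $A_-$. Hence they are transverse there. The Cohen--Macaulay ring $R/(x,y)$ is therefore reduced, and $T$ acts on it trivially. As $x,y$ is a regular sequence, all other generators and all minimal relations of $R$ have weight $0$. We may assume that $a,e$ are coprime integers. Then the relations depend on $x,y$ through $x^ey^a$.

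If $a=e=1$, a general orbit has degree $2$, and both ends are centered at points. So $\iota=2$ by~\eqref{eq:orbit}, and the chart $x\ne0$ has the forbidden type $(1,1,2,2;4)$ or $(1,1,1,2;3)$.

Thus $a>e$. At the point where only $x$ is nonzero the relations have no linear terms. Hence $R$ has five generators, and $X$ is a hypersurface. In a quartic the exponent of $x$ is at most $1$, which gives a triple point. In the branch sextic of a double solid it is at most $2$, which contradicts~(T). For $\dd=3$ we get No.~22. For $\dd=2$ the equation is $z^2+f_4$ plus either $xy^3$ or $xy^2\ell$, where $f_4$ and $\ell$ are binary forms. The first option is No.~16. In the second one the divisor $\ell=0$ is not integral.
\end{proof}

In the rest of the section we are in the second case of Proposition~\ref{prop:structure}. We denote the weights of $x_0,x_1,y_1,y_0$ by $-a\le-b<c\le e$.

\subsection{Hypersurfaces}

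Let $X$ be a cubic, a quartic, or a double solid, with an equation of degree $k\in\{3,4,6\}$. It contains a power of the fifth coordinate $z$. We give $z$ the weight $0$, so that $b,c>0$, and we assume that $a\ge e$. Then $L_-$ requires $x_1^{k-1}y_1$ or $x_1^{k-1}y_0$. Normalizing $b=1$, we get
\begin{equation}\label{eq:Lminus}
k-1\in\{c,e\}.
\end{equation}

\emph{The case $\dd=3$.}
The cubic $f$ obtained by setting $z=0$ is irreducible, so it is not divisible by a coordinate.

If $c=e=2$, then $L_+$ gives $a=4$, and the equation is $z^3+x_1^2\ell(y_0,y_1)+x_0q(y_0,y_1)$. Since $\Sing X$ is finite, $q$ is not a square, and since $f$ is irreducible, $\ell\nmid q$. This is No.~23.

If $c=2<e$, the monomial of $f$ free of $y_1$ must be $x_0y_0^2$. Then $a=2e$, and $X$ is singular along the line $(x_0,y_1)$.

If $c<e=2$, the monomial of $f$ free of $y_0$ is $x_0y_1^2$ or $x_1y_1^2$. In the first case $a=2c$, and the line $(x_0,y_0)$ requires $x_0y_0z$. So $c=1$, and the chart $x_0\ne0$ has the forbidden type $(1,2,3,4;6)$. In the second case $c=\frac12$, and the monomial of $f$ free of $x_1$ is $x_0y_0y_1$ or $x_0y_0^2$. This gives Nos.~24 and~25.

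\emph{The case $\dd=2$.}
If $c=e=3$, then $L_+$ gives $a=9$, and we get No.~17. Let $c<e$. The line $(x_0,y_0)$ requires one of
\[
x_0^2y_0^2,\qquad x_0y_0^3,\qquad x_0y_0^2y_1,\qquad x_0x_1y_0^2 .
\]
The lines $(x_0,y_1)$ and $L_+$ together require one of
\[
x_1y_1^3,\qquad x_0y_1^3,\qquad x_0y_0y_1^2 .
\]
Indeed, the only other option for $(x_0,y_1)$ is $x_0x_1y_1^2$. It gives $a<3c$, and then $L_+$ requires $x_1y_1^3$. Together with~\eqref{eq:Lminus}, these conditions leave ten possibilities for $(a,b,c,e)$ up to scaling.
\begin{itemize}
\item For $(9,1,3,9)$, $(9,3,1,9)$, $(15,3,1,9)$ the divisors $y_1=0$, $x_1=0$, $x_1=0$, respectively, have equations of the form $z^2+\alpha x_0^2y_0^2=0$. They are not integral.
\item For $(9,1,3,5)$, $(3,1,1,3)$, $(5,1,1,3)$ the chart $x_0\ne0$ has the forbidden type $(4,6,7,9;18)$, $(1,2,3,3;6)$, $(2,3,4,5;10)$, respectively.
\item For $(13,1,3,7)$, $(15,3,5,9)$, $(19,3,1,9)$, $(27,3,1,9)$ there are exactly three quartic monomials of weight $0$ in the $x_i,y_i$, and all three are required. We get Nos.~18--21.
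\end{itemize}

\emph{Quartics and sextic double solids.}
Since $X$ is terminal at the coordinate point of $x_0$, some monomial of the equation is divisible by $x_0^{k/2}$. Hence $a=e$. Now the situation is symmetric, so $(k-1)c\in\{a,b\}$, and we may assume that $b\le c$. Then $a=e=(k-1)c$, and $c\in\{1,k-1\}$ by~\eqref{eq:Lminus}.

Let $k=4$. If $c=1$, the chart $x_0\ne0$ has the forbidden type $(2,3,4,6;12)$. If $c=3$, the divisor $y_1=0$ is given by a quadratic form in $z^2$ and $x_0y_0$, so it is not integral.

Let $k=6$. If $c=5$, the branch sextic is a combination of $x_0^3y_0^3$, $x_0y_1^5$, and $x_1^5y_1$. This contradicts~(T) at the coordinate point of $y_0$. If $c=1$, we get No.~28.

\subsection{The remaining threefolds of genus at most 6}

\emph{The double quadric.}
The quadric is $x_0y_0+x_1y_1+z^2=0$, and we may take the weights $-a,-1,0,1,a$. Let the quartic $f$ that defines the branch divisor have weight $m\ge0$. The threefold is generically smooth along $L_-$, so $f$ contains a monomial of degree $3$ in $x_0,x_1$. It must be $x_1^3y_0$, hence $m=a-3$. Likewise, $L_+$ requires one of $y_1^3x_0$, $y_1^3x_1$, $y_0y_1^2x_0$, $y_1^3z$. So $a\in\{3,5,6\}$.

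For $a=3$ the chart $x_0\ne0$ has the forbidden type $(2,3,4,6;12)$. For $a=5,6$ none of $m$, $m\pm1$ is divisible by $a$. So $f\in(x_1,y_1)^2$, and the branch divisor is singular along a conic.

\emph{The case $\g=4$.}
Let $Q$ and $F$ be the quadric and the cubic. They have no common zeros on the line of the two middle coordinates $z,t$. Both must contain monomials of degree $1$ in the ideal of $L_-$, and likewise for $L_+$.

Suppose that $z$ and $t$ have the same weight $0$. Then $Q$ and $F$ have weight $0$. As $\operatorname{rk}Q\ge5$, we have $a=e$ and $b=c$, and $L_-$ gives $a=2b$. The chart $x_0\neq0$ has the forbidden type $(1,2,2,3;6)$.

So we may assume that $Q$ contains $z^2$, that $F$ contains $t^3$, and that $z,t$ have weights $0,-1$. Only $y_0,y_1$ have positive weights, so $Q=z^2+y_0\xi_0+y_1\xi_1$, where $\xi_0,\xi_1$ are independent and have weights $-e,-c$.

If $\xi_0,\xi_1$ span $\langle x_0,x_1\rangle$, then $L_+$ requires $y_1^2\xi_0$ in $F$, so $e=2c+3$. Every monomial of $F$ divisible by $y_0$ is then divisible by $\xi_0$, and $y_0^2\xi_0$ does not occur. So the coordinate point of $y_0$ has multiplicity at least $3$ on $X$, which is impossible.

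Otherwise $\xi_1=t$ and $c=1$. Let $\xi$ be the coordinate missing from $Q$, and let $-k<-1$ be its weight. The vertex of $Q$ lies on $L_-$, so $F$ is smooth there. This gives $2k-3\in\{0,1,e\}$. Then $L_+$ requires $y_1^2\xi_0$ or $y_1^2\xi$, so
\[
(e,k)\in\{(5,\tfrac32),\ (5,2),\ (5,4),\ (7,5)\}.
\]
None of $3,4,2,3-k$ lies in $e\ZZ$. Hence $F\in(y_1,t,\xi)^2$, and $X$ is singular along a conic.

\emph{The case $\g=5$.}
Let $\zeta_1\le\zeta_2\le\zeta_3$ be the weights of the middle coordinates $z_1,z_2,z_3$. The net of quadrics has no base points on their plane. If all $\zeta_i$ are equal, then the differentials of the three quadrics along $L_-$ lie in $\langle dy_0,dy_1\rangle$, and $X$ is singular along $L_-$.

If $\zeta_1=\zeta_2<\zeta_3$, there is a pencil of quadrics of weight $2\zeta_1$. Each member is the sum of a form in $z_1,z_2$ and a pairing between $\langle x_0,x_1\rangle$ and $\langle z_3,y_1,y_0\rangle$. If $a\ne b$, one of the $x_i$ is paired with a weight space of dimension at most $1$. If $a=b$, both are paired with one space of dimension at most $2$. Either way the pairing has rank at most $1$ for some member, contrary to Lemma~\ref{lem:ufd}.

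So, by symmetry, the $\zeta_i$ are distinct. The net is spanned by quadrics $Q_i$ containing $z_i^2$. As their ranks are at least $5$, we have
\[
Q_1=z_1^2+x_0\xi_0+x_1\xi_1,\qquad Q_3=z_3^2+y_0\xi_0'+y_1\xi_1',
\]
where $\xi_0,\xi_1$ are independent, and so are $\xi_0',\xi_1'$. Neither quadric is singular along $L_\pm$, so $\xi_0\in\langle y_0,y_1\rangle$ and $\xi_0'\in\langle x_0,x_1\rangle$. Normalize the weights so that $a=e$, and put $s=a-b$ and $s'=a-c$. Then $2\zeta_1\in\{-s',0\}$ and $2\zeta_3\in\{0,s\}$.

The coordinate points of $x_0$ and $y_0$ are at worst hypersurface singularities. So two of the quadrics involve $x_0$, and two involve $y_0$. This gives $\zeta_2\le0$ and $\zeta_2\ge0$. Hence $(\zeta_1,\zeta_2,\zeta_3)=(-s'/2,0,s/2)$ with $s,s'>0$, the quadric $Q_2$ contains $x_0y_0$, and we may take $\xi_0=y_1$ and $\xi'_0=x_1$. Now $\xi_1$ is a multiple of $z_2$ or $z_3$, and $\xi'_1$ is a multiple of $z_2$ or $z_1$. Their weights are $\pm(a-s-s')$, so
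\[
a=s+s',\qquad\text{or}\qquad s=s'\ \text{ and }\ a=5s/2 .
\]
In the first case $Q_2$ must contain one of $x_1y_1$, $z_1z_3$, $x_1z_3$, $z_1y_1$, because its rank is at least $5$. Up to symmetry $s=s'$ or $s=2s'$, and the chart $x_0\ne0$ has the forbidden type $(2,3,4,5;10)$ or $(4,5,6,8;16)$. The second case is No.~29.

\emph{The case $\g=6$.}
Let $X$ be a double cover of the quintic threefold. The weights on $\Sym^6\CC^2$ are $-3,\dots,3$, and $x_0,x_1$ have weights $-3,-2$. Let the branch quadric have weight $m\ge0$. At the coordinate point of $x_1$ the local coordinates on $M$ have weights $-1,1,4$, and $L_-$ is the first axis. The local equation of the branch divisor has weight $m+4$, and it is generically smooth along $L_-$. So $m=0$, and the chart $x_0\ne0$ has the forbidden type $(1,2,3,3;6)$.

Let $X$ be a quadric section of the fourfold~\eqref{eq:fourfold}. Up to conjugation, the weights of $o$, $p_i$, $q_j$ are $-r$, $(2i-3)k$, $r+2(j-1)k$, where $r,k\ge0$. All coordinate points except those of $p_1,p_2$ lie on $M$. Hence the four middle coordinates are $p_1$, $p_2$, and two others. The squares of these two occur in the quadric, so their weights are equal. If $k=0$, the middle coordinates are the $p_i$, and the highest weight occurs at least three times, which is impossible. So let $k=1$.

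If $r\le1$, then $o$ and $q_1$ are middle coordinates, so $r=0$. The chart $p_0\ne0$ has the forbidden type $(1,2,3,3;6)$. If $r>1$, then $L_-=(o,p_0)$, and the two smallest of the numbers $3,r-2,r,r+2$ are equal. So $r=5$, and the quadric has weight $6$. Monomials containing $o$ or $p_0$ have weight at most $4$, so $X$ is singular along $L_-$.

\subsection{Large genus}

The case $\g=7$ is excluded by Proposition~\ref{prop:g7}. Since $\chi(X)=4$, we have $\mu(X)=2h$ and $\sigma(X)=0$. We use the notation of~\S\ref{sec:dual}.

\emph{The case $\g=8$.}
By Corollary~\ref{cor:dual} and Lemmas~\ref{lem:milnor} and~\ref{lem:nontrivial}, the cubic $Y$ is factorial and terminal, has $\chi(Y)=4$, and carries a nontrivial $T$-action. No.~22 has $\chi=2$, so $Y$ is one of Nos.~23--25. Thus $K$ contains a nondegenerate form of weight $0$, and forms of rank $4$ whose nonzero weights have at least three different absolute values.

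The form of weight $0$ shows that the weights on $U$ are $\pm m_1,\pm m_2,\pm m_3$. A form of rank $4$ and weight $\lambda\neq0$ splits them into three pairs with sums $\lambda,\lambda,-2\lambda$. None of these sums is zero, so after a change of signs and order the pairs are $(m_1,-m_2)$, $(m_2,-m_3)$, $(m_3,-m_1)$. Then the $m_i$ form an arithmetic progression with difference $\pm\lambda$. In such a progression the two smallest absolute values are attained at adjacent terms. So $|\lambda|$ is the sum or the difference of the two smallest $|m_i|$, and takes at most two values. This is a contradiction.

\emph{The case $\g=9$.}
By Corollary~\ref{cor:dual} and Lemma~\ref{lem:nontrivial}, the curve $Y$ is an integral quartic invariant under a nontrivial $T$-action. So it is the curve $x^4=y^3z$, and the weights on $K$ are $0,1,-3$ up to scaling. By Lemma~\ref{lem:AP} the numbers $|m_i|$ are $1,3,k$ for some $k$. A progression with middle term $1$ requires $k\in\{1,5\}$, and one with middle term $-3$ requires $k\in\{5,7\}$. So $k=5$. Then all weights on $\Lambda^3U^\vee$ are odd, although $K$ has the weight $0$. This is a contradiction.

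\emph{The case $\g=10$.}
The fixed points of a maximal torus on $M$ correspond to the six long roots. Suppose that $K$ has weight $0$. Then all fixed points of nonzero level lie on $X$. Since $\chi(X)=4<\chi(M)$, some long root has weight $0$. So $K$ lies in the Levi subalgebra $\mathfrak{gl}_2$, and the weights on $U$ are $0,\pm1,\pm1,\pm2$. The products of linear forms of weights $1$ and $-1$ give a surface of Schubert elements in $\PP(\mathfrak{gl}_2)$. It meets the line $\PP(K)$, which is impossible.

Hence $K$ contains an eigenvector of nonzero weight. It is nilpotent, and so regular by Lemma~\ref{lem:schubert}. Then $T$ lies in the unique Borel subgroup whose Lie algebra contains this vector, and both simple roots have the same weight, say $1$. The long roots have weights $\pm1,\pm4,\pm5$. By Proposition~\ref{prop:structure} the fixed points of levels $\pm1$ do not lie on $X$. So $K$ is spanned by regular nilpotent elements of weights $1$ and $-1$. Conjugating by the maximal torus, we get
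\[
K=\langle E_1+E_2,\ F_1+\alpha F_2\rangle,\qquad\alpha\ne0 .
\]

The element $s(E_1+E_2)+t(F_1+\alpha F_2)$ acts on $U$ by a tridiagonal matrix with zero diagonal. The products of the opposite off-diagonal entries are $p,q,2p,2p,q,p$, where $p=st$ and $q=\alpha st$. So its characteristic polynomial is
\[
x\big(x^2(x^2-3p-q)^2-4p^2(p+q)\big).
\]
A hyperplane $\eta$ is tangent to $M$ at a long root vector exactly when it commutes with this vector. So on a Cartan subalgebra $\Delta$ is the product of the long roots. Up to a constant, this gives
\begin{equation}\label{eq:g10}
\Delta|_K=4(3p+q)^3-108p^2(p+q)=4\alpha^2(\alpha+9)s^3t^3 .
\end{equation}
By Lemma~\ref{lem:stable} we have $\alpha\ne-9$. Thus $X$ is No.~30.

\section{Existence}\label{sec:existence}

\subsection{The thirty families}

\begin{proposition}\label{prop:existence}
Each family in Tables~\textup{\ref{tab:1}} and~\textup{\ref{tab:2}} has a member with isolated singularities. Every such member $X$ is a singular terminal Fano threefold with $\Cl(X)=\ZZ\cdot H$.
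\end{proposition}
\begin{proof}
\emph{Singularities.}
Note that isolated singular points are fixed by $T=\Gm$.

A sextic $w^2+u^3+f_6=0$ has isolated singularities whenever $f_6$ is square-free. This gives members of Nos.~1--15, with $\alpha=0$ and $\beta=1$, except for Nos.~9 and~13. In these two cases the partial derivatives vanish simultaneously only at the coordinate points of $x$ and $z$. By~(T), a member with isolated singularities is terminal unless $f_4$ and $f_6$ are forms in the same two variables, which does not happen.

In Nos.~16, 17, and~22 we take Fermat forms for $f_k$, and in No.~28 we take $f_3=x_0^3y_0^3$. The partial derivatives show that these threefolds, as well as Nos.~18--21 and 23--25, can be singular only at coordinate points and, for No.~17, at three points of $L_+$. A cubic with isolated singularities that is not a cone is terminal, since its general hyperplane section through a given point is a normal cubic surface that is not a cone.

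For the double solids with isolated singularities we apply~(T). A triple point of the branch surface whose cubic term is a cube occurs only in Nos.~16, 21, and~28. In No.~28 the monomial $x_0^3y_0^3$ is present, because the line $(x_0,y_0)$ requires it. In each of these cases the cubic term is $y_0^3$ up to symmetry, and the restriction to $y_0=0$ has multiplicity $4$ or $5$. So these points are terminal.

The singular points of Nos.~26 and~27 are vertices of singular quadrics of the pencil. Eliminating a variable, we find one point of type $A_4$, respectively two points of type $A_2$.

In No.~29 the chart $x_0\neq0$ is given by $\psi-x_1z_2^2=0$, where
\[
\psi=z_3^2+(\alpha x_1^2-z_1)(x_1z_3+z_1^2)-\beta x_1z_1z_3 .
\]
Its singularities are isolated if and only if the curve $\psi=0$ in $\PP(1,2,3)$ is smooth. This forces $\alpha\ne0$, and holds for $\alpha=1$, $\beta=-1$. The vertex is then of type $cD_4$. The chart $y_0\ne0$ is isomorphic to this one. The only other fixed points are the coordinate points of $x_1$ and $y_1$, and they are smooth for $\alpha\ne0$. Since $\Sing X$ is closed and invariant, there are no other singular points.

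In No.~30, by~\eqref{eq:g10}, the line $\PP(K)$ meets $M^\vee$ at two smooth points, each with multiplicity $3$. The corresponding points of tangency are the highest and the lowest root vectors, so they are distinct. By Lemma~\ref{lem:stable}, $X$ is a threefold whose singularities are two points of type~$A_2$.

\emph{Class groups.}
All the threefolds are Fano by adjunction. They are degenerations of smooth threefolds of the same description, so $\operatorname{Pic}(X)=\ZZ\cdot H$. Thus it is enough to show that $\Cl(X)$ has rank $1$. For Nos.~26, 27, and~30 this follows from Lemma~\ref{lem:milnor}, since the points $A_2$ and $A_4$ have $\sigma=0$.

In Nos.~1--3, 16, and~22 the equation has the form $f+m=0$, where $f$ defines the fixed curve and $m$ is a monomial. The curve is smooth, for otherwise $\Sing X$ would be infinite. So the variables dividing $m$ are prime in $R$. The exponents of the two variables of nonzero weight in $m$ are coprime. Hence after inverting $m$ the ring $R$ becomes a localization of a polynomial ring. By Nagata's lemma $R$ is a unique factorization domain.

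In the remaining cases there is a finite subgroup $\Gamma\subset T$ such that $\Cl(X/\Gamma)$ has rank $1$:
\begin{itemize}
\item in Nos.~8, 12, and~14 the subgroup of order $3$ acts only on $u$, with quotient $\PP(1,1,1,3)$;
\item in the other cases among Nos.~4--15 the subgroup of order $2$ acts only on $w$, with quotient $\PP(1,1,1,2)$;
\item in Nos.~17--21, 23--25, and~28 the subgroup of order $4$, $3$, and $2$, respectively, acts only on $z$, with quotient $\PP^3$;
\item in No.~29 the subgroup of order $2$ acts only on $z_2$, with quotient No.~27.
\end{itemize}
The connected group $T$ acts trivially on the discrete group $\Cl(X)$. Therefore
\[
\Cl(X)\otimes\QQ=(\Cl(X)\otimes\QQ)^\Gamma=\Cl(X/\Gamma)\otimes\QQ=\QQ .
\]
Finally, $X$ is singular by~\cite[Theorem~1.1.2]{KPS}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The smooth case is~\cite[Theorem~1.1.2]{KPS}. Let $X$ be singular. The case $\dd=4$ is Proposition~\ref{prop:d4}. Otherwise the linear algebraic group $\Aut^0(X)$ is a torus by Proposition~\ref{prop:Ga}. By~\S\ref{sec:Gm}, if it is nontrivial, then $X$ appears in the tables. Moreover, every one-dimensional subtorus acts on $V$ with one of finitely many systems of weights, up to shift and scaling. A torus of dimension at least $2$ would give infinitely many systems, so $\Aut^0(X)\cong\Gm$. The converse is Proposition~\ref{prop:existence}.
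\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:finite} and~\ref{cor:b3}]
The assertion about the genus can be read off from the theorem. In Nos.~1--3, 16, and~22 the fixed locus consists of two points and a smooth elliptic curve, so $\chi(X)=2$. Only the two points can be singular on $X$, and they have $\sigma=0$ by Lemma~\ref{lem:types}. In all other families the fixed locus consists of four points, or of two points and a line. So $\chi(X)=4$, and $\sigma(X)=0$ by Lemma~\ref{lem:milnor}. It remains to recall that $b_3(X)=4-\chi(X)$, and that an ordinary double point has $\sigma=1$.
\end{proof}

\end{document}
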